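\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pp}[2]{(#1\mid #2)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\SRG}{\operatorname{SRG}}
\newcommand{\rank}{\operatorname{rank}}
\title[At most $256$ points of an $\SRG(266,45,0,9)$]{Two-Distance Sets with
the Angles of an $\SRG(266,45,0,9)$ Have at Most $256$ Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E30; Secondary 05C50, 52C35, 11H55}
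\keywords{strongly regular graph, spherical two-distance set, completion
theorem, unimodular lattice, quasi-symmetric design}

\begin{document}
\begin{abstract}
Akiyama proved that there is no strongly regular graph with parameters
$(266,45,0,9)$. Equivalently, a set of unit vectors in $\R^{56}$ with inner
products $1/20$ and $-4/15$ has at most $265$ elements. We lower this bound
to $256$. The graph of such a set need not be regular or triangle-free.
We show that a set with at least $257$ points can be completed to one with
$266$ points. A single edge whose ends have degree $45$ gives a tight frame
of $44$ vectors and a unimodular lattice of rank $12$. This lattice supplies
twelve large cocliques, and the missing points are found in their orthogonal
complements. The completed set carries a quasi-symmetric $2$-$(56,12,9)$
design, which Munemasa and Tonchev have excluded. Akiyama's theorem is not
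used. As a corollary, a two-distance set in $\R^{57}$ with the angles of the
Krein graph on $324$ vertices has at most $312$ points.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Write $N_{\alpha,\beta}(d)$ for the largest number of unit vectors in $\R^d$
whose pairwise inner products lie in $\{\alpha,\beta\}$. Projecting a
primitive strongly regular graph onto a nontrivial eigenspace gives such a
spherical two-distance set; see \cite{BVM,DGS}. For the parameters
$(266,45,0,9)$, the eigenspace of $-12$ would give $266$ vectors in $\R^{56}$
with inner products $1/20$ and $-4/15$.

\begin{theorem}\label{thm:main}
One has $N_{1/20,\,-4/15}(56)\le256$. Equivalently, if $A$ is the adjacency
matrix of any simple graph and $3I-A+\frac3{19}J$ is positive semidefinite
of rank at most $56$, then the graph has at most $256$ vertices.
\end{theorem}

The linear programming bound of Delsarte, Goethals, and Seidel \cite{DGS}
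gives $N_{1/20,-4/15}(56)\le266$, with equality exactly when an
$\SRG(266,45,0,9)$ exists (Remark~\ref{rem:equality}). Akiyama's
nonexistence theorem \cite[Theorem~1.1]{Akiyama} is therefore equivalent to
the bound $265$. Theorem~\ref{thm:main} excludes the next nine sizes as
well. At these sizes the linear programming bound has slack, so it does not
determine the degrees, the number of triangles, or the spectrum.

A condition on one edge gives a smaller bound.

\begin{theorem}\label{thm:edge}
If a graph as in Theorem~\ref{thm:main} has two adjacent vertices of
degree~$45$, then it has at most $250$ vertices.
\end{theorem}

Theorem~\ref{thm:main} strengthens in the same way the nonexistence of an
$\SRG(324,57,0,12)$, due to Gavrilyuk and Makhnev \cite{GM}. That graph would
give $324$ vectors in $\R^{57}$ with inner products $1/19$ and $-5/19$.

\begin{corollary}\label{cor:krein}
One has $N_{1/19,\,-5/19}(57)\le312$.
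\end{corollary}

\subsection*{The mechanism of the proof}
Every degree is at most $45$, and we call a vertex of degree $45$
\emph{full}. A full vertex, together with its neighbours, leaves an
$11$-dimensional orthogonal complement. If one of the neighbours is also
full, then its $44$ other neighbours attain equality in Bessel's inequality
on that complement. This identity involves only $90$ vertices, so it holds
however many points are missing elsewhere. The steps are
\[
\begin{gathered}
\text{at least $257$ points, no extension}\ \Longrightarrow\
\text{two adjacent full vertices}\\
\Longrightarrow\ \text{unimodular lattice of rank $12$}\ \Longrightarrow\
\text{twelve large cocliques}\\
\Longrightarrow\ \text{no point is missing}\ \Longrightarrow\
\text{quasi-symmetric $2$-$(56,12,9)$ design}.
\end{gathered}
\]

\subsection*{Earlier work and scope}
The closest work is \cite{Akiyama}. From it we take the rank-$12$ Gram
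lattice of a second subconstituent, the use of a tight frame to rule out
short vectors, and the passage from weight-three coordinates to a coclique
and a design. A Lorentzian change of form also appears there. Akiyama's frame
consists of all $220$ vectors and has constant $45$, which leads to
discriminants at $3$ and $5$ and to a completion of rank $24$. That frame is
unavailable once a point is missing. Ours has constant $9$, and rank $12$
suffices. The final contradiction in both proofs is the following result.

\begin{theorem}[Munemasa and Tonchev \cite{MT}]\label{thm:mt}
No $2$-$(56,12,9)$ design is quasi-symmetric with intersection numbers
$0$ and~$3$.
\end{theorem}

A second proof of Theorem~\ref{thm:mt} is given in \cite{Akiyama}.

Completing a nearly extremal structure is a classical strategy, as in Bruck's
theorem on nets \cite{Bruck}. Short lattice vectors are used to force
vertices of strongly regular graphs in \cite{LWYC}. For spectral bounds on
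$N_{\alpha,\beta}(d)$ see \cite{ChenYu,Zhou}. Cohn, de Laat, and Leijenhorst
\cite{CLL} study the representations of triangle-free strongly regular
graphs as optimal spherical codes. We know of no earlier bound below $265$
for the present angles and dimension.

Besides Theorem~\ref{thm:mt} and Witt's cancellation theorem, we use two facts
about a positive-definite integral lattice $M$, whose inner product we write
as $\pp{\cdot}{\cdot}$. A vector $q\in M$ is \emph{characteristic} if
$\pp aa\equiv\pp aq\pmod2$ for all $a\in M$.
\begin{enumerate}
\item[(K)] (Kneser \cite{Kneser}; see \cite[Chapter~16]{CS}.) If $M$ is
unimodular of rank $j\le7$, then $M\cong\Z^j$. If $M$ is unimodular of rank
$12$, then it is $\Z^{12}$, $E_8\perp\Z^4$, or
$D_{12}^+=D_{12}\cup(\frac12\one+D_{12})$.
\item[(B)] (Van der Blij \cite{vdB}.) If $q\in M$ is characteristic, then
\[
\sum_{a\in M^*/M}\exp\bigl(\pi i(\pp aa-\pp aq)\bigr)
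=|M^*/M|^{1/2}\exp\Bigl(\frac{\pi i}4\bigl(\rank M-\pp qq\bigr)\Bigr).
\]
\end{enumerate}

\section{Deficiencies in a Lorentzian space}\label{sec:setup}

We rescale the unit vectors to squared length $60/19$. Thus a
\emph{configuration} is a family $(v_x)_{x\in X}$ in $\R^{56}$ with Gram
matrix $3I-A+\frac3{19}J$, where $A$ is the adjacency matrix of a graph
$\Gamma$ on $X$. It is \emph{maximal} if it lies in no larger configuration.
Put
\[
n=|X|,\qquad e=266-n,\qquad m=\sum_xv_x,\qquad S=\sum_xv_xv_x^{\mathsf T}.
\]
We write $\Gamma(x)$ for the neighbourhood of $x$ and $c(x,y)$ for the number
of common neighbours of $x$ and $y$. Matrix norms are Frobenius norms.

\begin{lemma}\label{lem:lp}
Every configuration satisfies
\begin{equation}\label{eq:lp}
\Bigl\lVert S-\frac{15n}{266}I\Bigr\rVert^2+\frac{13}{19}\norm m^2
=\frac{6ne}{133}.
\end{equation}
In particular $e\ge0$, so every configuration lies in a maximal one.
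\end{lemma}
\begin{proof}
The product $(\ip{v_x}{v_y}-\frac3{19})(\ip{v_x}{v_y}+\frac{16}{19})$ is $12$
for $x=y$ and $0$ otherwise. Summing over all $x,y$ gives
$\norm S^2+\frac{13}{19}\norm m^2-\frac{48}{361}n^2=12n$. Since $S$ has trace
$60n/19$, we also have
$\norm S^2=\norm{S-\frac{15n}{266}I}^2+\frac1{56}(60n/19)^2$.
\end{proof}

On $H=\R^{56}\oplus\R$ take the form
$[(v,a),(v',a')]=\ip v{v'}-\frac3{19}aa'$, of signature $(56,1)$. Put
$w_x=(v_x,1)$ and $\rho=(0,19/3)$. Then
\[
[w_x,w_y]=(3I-A)_{xy},\qquad [\rho,w_x]=-1,\qquad [\rho,\rho]=-19/3.
\]
For $f\in H$ define the \emph{height} $h(f)=-[f,\rho]$, which is the last
coordinate of $f$, and the \emph{values} $f(y)=-[f,w_y]$ for $y\in X$.
We call $f$ a \emph{new point} if
\begin{equation}\label{eq:new}
h(f)=1,\qquad [f,f]=3,\qquad f(y)\in\{0,1\}\quad\text{for all }y\in X.
\end{equation}
If $f=(v,1)$ is a new point, adjoining $v$ gives a larger configuration.

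We shall apply one projection formula three times. Let $[t,t]<0$, so that
$t^\perp$ is positive definite. Let $b_1,\dots,b_k\in t^\perp$ be pairwise
orthogonal with $[b_i,b_i]=3$. The orthogonal complement of
$t,b_1,\dots,b_k$ has dimension $56-k$, and we always give it the Euclidean
inner product $\pp fg=3[f,g]$. The orthogonal projection $\pi$ onto it
satisfies
\begin{equation}\label{eq:projection}
\pp{\pi f}{\pi g}=3[f,g]-\frac{3[f,t][g,t]}{[t,t]}-\sum_i[f,b_i][g,b_i].
\end{equation}

For $x\in X$ let $\delta_x=45-|\Gamma(x)|$ be its \emph{deficiency}, and let
$\tau_x$ be the number of triangles through $x$. Define
\[
t_x=\rho-w_x,\qquad p_x=9\rho-12w_x-\sum_{i\in\Gamma(x)}w_i,\qquad
z=42\rho-\sum_{y\in X}w_y=(-m,e).
\]
If $\Gamma$ were an induced subgraph of the strongly regular graph, $p_x$
would be the sum of the missing neighbours of $x$, and $z$ the sum of all
missing vertices.

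We have $[t_x,t_x]=-4/3$ and $h(t_x)=16/3$. The values of $t_x$ are $4$ at
$x$, $0$ on $\Gamma(x)$, and $1$ elsewhere. Moreover
\begin{equation}\label{eq:rho}
3\rho=12t_x-p_x-\sum_{i\in\Gamma(x)}w_i,\qquad w_x=\rho-t_x.
\end{equation}
The two expressions for $z$ give
\begin{equation}\label{eq:z}
\delta_x=z(x)=\ip m{v_x}+\frac{3e}{19},\qquad
\sum_x\delta_x=\norm m^2+\frac{3ne}{19}.
\end{equation}

\begin{lemma}\label{lem:deficiency}
For every $x$ one has $h(p_x)=p_x(x)=\delta_x$, $p_x\in t_x^\perp$, and
\begin{equation}\label{eq:p}
p_x(y)=9-9A_{xy}-c(x,y)\quad(y\ne x),\qquad
[p_x,p_x]=3\delta_x-2\tau_x.
\end{equation}
Hence $\delta_x\ge0$. If $x$ is full, then $p_x=0$, the set $\Gamma(x)$ is a
coclique, $c(x,y)=9$ for all $y\notin\{x\}\cup\Gamma(x)$, and
\begin{equation}\label{eq:sigma}
\sum_{i\in\Gamma(x)}\delta_i=9e.
\end{equation}
\end{lemma}
\begin{proof}
The height and the values of $p_x$ follow directly from its definition.
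They give $[p_x,t_x]=-h(p_x)+p_x(x)=0$ and
\[
[p_x,p_x]=-9h(p_x)+12p_x(x)+\sum_{i\in\Gamma(x)}p_x(i)=3\delta_x-2\tau_x.
\]
Since $t_x^\perp$ is positive definite, $\delta_x\ge0$, and $\delta_x=0$
forces $\tau_x=0$ and $p_x=0$. In that case \eqref{eq:p} gives the common
neighbour counts, and $[p_x,z]=0$ is~\eqref{eq:sigma}.
\end{proof}

\begin{remark}\label{rem:equality}
If $e=0$, then $m=0$ by \eqref{eq:lp}, so every vertex is full by
\eqref{eq:z}. Lemma~\ref{lem:deficiency} then shows that $\Gamma$ is an
$\SRG(266,45,0,9)$.
\end{remark}

\section{One edge determines the local lattice}\label{sec:edge}

In this section and the next, $x$ and $x'$ are adjacent full vertices. Put
\[
Y=X\setminus(\{x\}\cup\Gamma(x)),\qquad Y'=\Gamma(x')\setminus\{x\}.
\]
Then $|Y|=220-e$ and $|Y'|=44$, and $Y'\subseteq Y$ because $\Gamma(x)$ is a
coclique. For $y\in Y$ the set $B_y=\Gamma(x)\cap\Gamma(y)$ has $9$ elements.

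Let $U$ be the orthogonal complement of $t_x$ and the $45$ vectors $w_i$ with
$i\in\Gamma(x)$. It has dimension $11$, and by \eqref{eq:rho} it is
orthogonal to $\rho$ and $w_x$. For $y\in Y$ let $u_y$ be the projection of
$w_y$ onto $U$. Formula~\eqref{eq:projection} gives
\begin{equation}\label{eq:local-gram}
\pp{u_y}{u_{y'}}=\frac94+3[w_y,w_{y'}]-|B_y\cap B_{y'}|,\qquad
\pp{u_y}{u_y}=\frac94.
\end{equation}

\begin{lemma}[The frame of an edge]\label{lem:frame}
For all $u\in U$,
\[
\sum_{y\in Y'}\pp u{u_y}u_y=9u,\qquad\text{and}\qquad\sum_{y\in Y'}u_y=0.
\]
\end{lemma}
\begin{proof}
A vector $u\in U$ is orthogonal to $\rho$ and $w_{x'}$, so it lies in the
positive-definite space $t_{x'}^\perp$. The vectors $w_y$ with $y\in Y'$ lie
in the same space, and they are pairwise orthogonal because $x'$ is full.
Bessel's inequality gives $\sum_{y\in Y'}[u,w_y]^2\le3[u,u]$, that is,
\[
\sum_{y\in Y'}\pp u{u_y}^2\le9\pp uu.
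\]
The quadratic form on the left has trace $44\cdot\frac94=99$, and the one on
the right has trace $9\cdot11=99$. Hence they are equal. The second identity
is the projection of $p_{x'}=0$ onto~$U$.
\end{proof}

Adjoin to $U$ an orthogonal vector $q$ with $\pp qq=12$, and put
$g_y=u_y+q/4$ for $y\in Y$. By \eqref{eq:local-gram} the products
$\pp{g_y}{g_{y'}}$ are integers, and $\pp{g_y}{g_y}=\pp{g_y}q=3$. Thus $q$
and all the $g_y$ generate an integral lattice $L$ in which $q$ is
characteristic. For $a\in U\perp\R q$, Lemma~\ref{lem:frame} becomes
\begin{equation}\label{eq:frame}
\sum_{y\in Y'}\pp a{g_y}g_y=9a+2\pp aq\,q,\qquad \sum_{y\in Y'}g_y=11q.
\end{equation}
In particular $L$ has rank $12$, and $9L^*\subseteq L$.

\begin{lemma}\label{lem:unimodular}
The lattice $L$ lies in a unimodular lattice $M$ of rank $12$ in which $q$ is
characteristic.
\end{lemma}
\begin{proof}
Let $M$ be a maximal integral overlattice of $L$. Since
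$L\subseteq M\subseteq M^*\subseteq L^*$, we have $9M^*\subseteq L$. For
$a\in M$ it follows that
$\pp aa\equiv\pp{9a}{9a}\equiv\pp{9a}q\equiv\pp aq\pmod2$, so $q$ is
characteristic in $M$.

By maximality, no vector of $M^*\setminus M$ has integral norm. For
$a\in M^*$ the norm $\pp{3a}{3a}=\pp{9a}a$ is an integer, so $3a\in M$.
Hence $3\pp aa$ is an integer, and it has the parity of $\pp aq$ because
$\pp{3a}{3a}\equiv\pp{3a}q\pmod2$. For $a\notin M$, therefore,
$\pp aa-\pp aq$ lies in $\frac23\Z$ but not in $\Z$.

So each nonzero class contributes a primitive cube root of unity to the sum
in~(B). Put $d=|M^*/M|$, a power of $3$. Since $\rank M=\pp qq$, taking real
parts in (B) gives $1-(d-1)/2=\sqrt d$. Thus $d=1$.
\end{proof}

\begin{proposition}\label{prop:triples}
There are $3$-subsets $T_y\subset\{1,\dots,12\}$, for $y\in Y$, and an
isometry of $U$ onto $\one^\perp\subset\R^{12}$ taking each $u_y$ to
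$\one_{T_y}-\frac14\one$. Adjacent vertices of $Y$ have disjoint sets $T_y$.
\end{proposition}
\begin{proof}
For $a\in M$, the $44$ integers $n_y=\pp a{g_y}$ with $y\in Y'$ satisfy
\[
\sum n_y=11\pp aq,\qquad \sum n_y^2=9\pp aa+2\pp aq^2
\]
by \eqref{eq:frame}. If $\pp aa=1$ and $\pp aq=3$, then
$\sum n_y(n_y-1)=27-33<0$. If $\pp aa=4$ and $\pp aq=6$, then
$\sum(n_y-1)(n_y-2)=108-198+88<0$. Both are impossible, so
\begin{equation}\label{eq:forbidden}
\bigl(\pp aa,\pp aq\bigr)\notin\{(1,3),(4,6)\}\qquad(a\in M).
\end{equation}
We now go through the three lattices in (K), changing the signs of
coordinates where convenient.

Suppose $M=E_8\perp\Z^4$. A characteristic vector has the form $(2\alpha,b)$
with $\alpha\in E_8$ and all entries of $b$ odd. Norm $12$ leaves
$q=(0;3,1,1,1)$, or $q=(2\alpha;1,1,1,1)$ with $\pp\alpha\alpha=2$. The
vectors $(0;1,0,0,0)$ and $(\alpha;1,1,0,0)$, respectively, contradict
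\eqref{eq:forbidden}.

Suppose $M=D_{12}^+$. The vector $q$ pairs evenly with $D_{12}$, so $q/2$ is
a vector of norm $3$ in $D_{12}^*=\Z^{12}\cup(\frac12\one+\Z^{12})$. If
$q=(2,2,2,0,\dots,0)$, then $(1,1,1,1,0,\dots,0)\in D_{12}$ contradicts
\eqref{eq:forbidden}. So we may take $q=\one$. Each $g_y$ has odd norm $3$,
so it lies outside $D_{12}$ and all its entries are $\pm\frac12$. Their sum is
$3$, so the negative entries occupy a $3$-set $T_y$. Then
$-u_y=\one_{T_y}-\frac14\one$, and multiplication by $-1$ gives the isometry.

Suppose $M=\Z^{12}$. All entries of $q$ are odd, so we may take $q=\one$.
Each $g_y$ has norm $3$ and coordinate sum $3$, so it is the indicator vector
of a $3$-set $T_y$.

Finally, \eqref{eq:local-gram} now reads
$|T_y\cap T_{y'}|+|B_y\cap B_{y'}|=3+3[w_y,w_{y'}]$. The right side is zero
when $y$ and $y'$ are adjacent.
\end{proof}

\section{Cocliques recover the missing points}\label{sec:cocliques}

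Identify $U$ with $\one^\perp\subset\R^{12}$ by
Proposition~\ref{prop:triples}. For $1\le a\le12$ put
\[
\varepsilon_a=\one_{\{a\}}-\tfrac1{12}\one\in U,\qquad
\eta_a=\tfrac14t_x-3\varepsilon_a\in H.
\]
For $y\in Y$ we have
$\eta_a(y)=\frac14+\pp{\varepsilon_a}{u_y}=\one_{T_y}(a)$. Hence the values of
$\eta_a$ form the indicator function of
\[
C_a=\{x\}\cup\{y\in Y:a\in T_y\},
\]
which is a coclique by Proposition~\ref{prop:triples}. Also
\[
h(\eta_a)=\frac43,\qquad [\eta_a,\eta_a]=\frac83,\qquad
[\eta_a,\eta_b]=-\frac13\quad(a\ne b).
\]
The vector $s_a=\rho-\eta_a$ therefore satisfies
\[
[s_a,s_a]=-1,\quad [s_a,\rho]=-5,\quad [s_a,w_y]=\eta_a(y)-1,\quad
[s_a,\eta_b]=-1\ \ (b\ne a).
\]

Let $W_a$ be the orthogonal complement of $s_a$ and the vectors $w_i$ with
$i\in C_a$, and let $\pi_a$ be the projection onto it. Its dimension is
$j_a=56-|C_a|\ge0$. Since $\sum_a|C_a|=12+3(220-e)$,
\begin{equation}\label{eq:sum-j}
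\sum_{a=1}^{12}j_a=3e.
\end{equation}
For $y,y'\notin C_a$, formula~\eqref{eq:projection} gives
\begin{equation}\label{eq:coclique-gram}
\begin{aligned}
\pp{\pi_a\rho}{\pi_a\rho}&=j_a,\\
\pp{\pi_aw_y}{\pi_aw_y}=\pp{\pi_aw_y}{\pi_a\rho}&=12-|\Gamma(y)\cap C_a|,\\
\pp{\pi_aw_y}{\pi_aw_{y'}}&=3+3[w_y,w_{y'}]
 -|\Gamma(y)\cap\Gamma(y')\cap C_a|.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:small-j}
If $1\le j_a\le7$ for some $a$, then there is a new point.
\end{lemma}
\begin{proof}
Write $j=j_a$. By \eqref{eq:coclique-gram}, the vectors $\pi_a\rho$ and
$\pi_aw_y$ generate an integral lattice $K\subset W_a$. We first determine
its rational quadratic space. Let $H_\Q$ be the rational span of $\rho$ and
all $w_y$, with the form $3[\ ,\ ]$. Let $I_k$ denote $\Q^k$ with its standard
form, and let $U_\Q$ be the zero-sum hyperplane in $I_{12}$. The $u_y$ span
$U_\Q$ by Lemma~\ref{lem:frame}, so $s_a\in H_\Q$. Our two orthogonal
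decompositions give
\[
\langle-1\rangle\perp I_{45}\perp U_\Q\ \cong\ H_\Q\ \cong\
\langle-3\rangle\perp I_{56-j}\perp(K\otimes\Q).
\]
Add $\langle3\rangle\cong\langle12\rangle$ to both sides. Since
$U_\Q\perp\langle12\rangle\cong I_{12}$ and
$\langle3,-3\rangle\cong\langle1,-1\rangle$, Witt cancellation yields
$K\otimes\Q\cong I_j$.

Thus $K\otimes\Q$ contains a unimodular lattice $Z$. Let $K'$ be a maximal
integral overlattice of $K$. The lattice $K'+(K'^*\cap Z)$ is integral, so
$K'^*\cap Z\subseteq K'$. Taking duals gives $K'^*\subseteq K'+Z$, and hence
$K'^*=K'+(K'^*\cap Z)=K'$. By (K) we may now choose orthonormal coordinates on
$W_a$ with $K\subseteq\Z^j$.

The vector $\pi_a\rho$ has norm $j\le7$. Up to signs and order it is
therefore $\one$ or $(2,0,0,0,1,\dots,1)$. In the second case,
\eqref{eq:coclique-gram} shows that the first four coordinates of every
vector of $K$ have even sum. Apply to these coordinates one half of a
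$4\times4$ Hadamard matrix whose first column is $\one$. This orthogonal map
keeps $K$ inside $\Z^j$ and sends $\pi_a\rho$ to $\one$. So we may assume
$\pi_a\rho=\one$.

The integer coordinates $n_1,\dots,n_j$ of $\pi_aw_y$ now satisfy
$\sum_in_i(n_i-1)=0$, so they are all $0$ or $1$. This includes $y\in C_a$,
for which $\pi_aw_y=0$. Let $\varepsilon\in W_a$ be the first coordinate
vector and put $f=-3\varepsilon$. Then $[f,f]=3$,
$h(f)=\pp\varepsilon{\pi_a\rho}=1$, and
$f(y)=\pp\varepsilon{\pi_aw_y}\in\{0,1\}$, as required in~\eqref{eq:new}.
\end{proof}

\begin{lemma}\label{lem:zero-j}
If $j_a=0$, then every $3$-set containing $a$ equals $T_y$ for exactly one
$y\in Y$.
\end{lemma}
\begin{proof}
For distinct $a,b,c$, formula~\eqref{eq:projection} gives
\[
0=\pp{\pi_a\eta_b}{\pi_a\eta_c}=-1+3-|C_a\cap C_b\cap C_c|.
\]
One of the two vertices in this intersection is~$x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
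Suppose $n\ge251$. Enlarging the configuration keeps $x$ and $x'$ full,
because no degree can exceed $45$. We may therefore assume that it is
maximal, with $0\le e\le15$.

Let $k$ be the number of indices $a$ with $j_a>0$. By
Lemma~\ref{lem:small-j} each of them has $j_a\ge8$, so \eqref{eq:sum-j} gives
$8k\le3e$. In particular $k\le5$. Lemma~\ref{lem:zero-j} gives
$220-e=|Y|\ge\binom{12}3-\binom k3$. Hence
\[
\frac{8k}3\le e\le\binom k3\le2k,
\]
which forces $k=e=0$.

By Remark~\ref{rem:equality}, $\Gamma$ is now strongly regular. The coclique
$C_1$ has $56$ vertices, and any two of them have $9$ common neighbours.
Since $W_1=0$, equations~\eqref{eq:coclique-gram} show that the $210$ sets
$\Gamma(y)\cap C_1$ with $y\notin C_1$ have size $12$. Two of them meet in $0$
points if the corresponding vertices are adjacent, and in $3$ points
otherwise. They form a design excluded by Theorem~\ref{thm:mt}.
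\end{proof}

\begin{remark}
Theorem~\ref{thm:edge} has the following form for graphs. Suppose that
$\Gamma$ has second largest eigenvalue at most $3$ and
$\rank(A-3I)\le57$. Suppose also that $x,x'$ are adjacent vertices of degree
$45$, that $x$ lies in no triangle, and that $x$ has $9$ common neighbours
with each non-neighbour. Then $\Gamma$ has at most $250$ vertices. Indeed,
realize $3I-A$ as the Gram matrix of vectors $w_y$ spanning a nondegenerate
space, and put $\rho=\frac19(12w_x+\sum_{i\in\Gamma(x)}w_i)$. Then
$[\rho,w_y]=-1$ for all $y$ and $[\rho,\rho]=-19/3$. So $\rho^\perp$ is
positive definite of dimension at most $56$, and the projections of the $w_y$
onto it form a configuration.
\end{remark}

\section{Two adjacent full vertices are forced}\label{sec:full}

Assume throughout this section that $n\ge257$, so $0\le e\le9$. Then
$ne\le257\cdot9$, the right side of \eqref{eq:lp} is less than $105$, and
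$15n/266>14.4$. As $\sqrt{105}<10.3$, Lemma~\ref{lem:lp} gives
\begin{equation}\label{eq:estimates}
\norm m^2\le\frac{6ne}{91}<153,\qquad
\text{every eigenvalue of $S$ exceeds $4$}.
\end{equation}

\begin{lemma}\label{lem:one}
If $\delta_x=1$, then $p_x$ is a new point.
\end{lemma}
\begin{proof}
Write $p=p_x$. By \eqref{eq:p}, $\tau_x\le1$. Suppose that $x,i,i'$ form a
triangle. Then $[p,p]=1$ and $[p,w_i]=[p,w_{i'}]=1$. The vector
$2p-w_i-w_{i'}$ of $t_x^\perp$ thus has norm $4-8+4=0$, so
$2p=w_i+w_{i'}$. The values of $p$ are integers, so every vertex other than
$i,i'$ is adjacent to both of them or to neither. It follows that
$S(v_i-v_{i'})=4(v_i-v_{i'})$, contrary to \eqref{eq:estimates}.

Hence $\tau_x=0$, $[p,p]=3$, $h(p)=p(x)=1$, and $p$ vanishes on $\Gamma(x)$.
It remains to bound its values on $Y=X\setminus(\{x\}\cup\Gamma(x))$, a set of
$n-45\ge212$ vertices. For $y\in Y$ the set $B_y=\Gamma(x)\cap\Gamma(y)$ has
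$9-p(y)$ elements. Let $\pi$ be the projection onto the orthogonal complement
of $t_x$, $p$, and the $44$ vectors $w_i$ with $i\in\Gamma(x)$. Put
$u_y=\pi w_y$. By \eqref{eq:projection},
\begin{equation}\label{eq:one-gram}
\begin{aligned}
\pp{u_y}{u_{y'}}&=\tfrac94+3[w_y,w_{y'}]-|B_y\cap B_{y'}|-p(y)p(y'),\\
\pp{u_y}{u_y}&=\tfrac94+p(y)-p(y)^2.
\end{aligned}
\end{equation}
Thus $u_y$ has norm $9/4$ if $p(y)\in\{0,1\}$, and norm $1/4$ otherwise.

Suppose that $u_o$ has norm $1/4$ for some $o\in Y$. For each $y\in Y$ the
product $\pp{u_o}{u_y}$ lies in $\frac14+\Z$ and has absolute value at most
$3/4$. It is therefore $1/4$ or $-3/4$, and in the second case $u_y=-3u_o$
and $p(y)\in\{0,1\}$. Two distinct vertices of the second kind have
$\pp{u_y}{u_{y'}}=9/4$, so their sets $B_y,B_{y'}$ are disjoint by
\eqref{eq:one-gram}. These sets have at least $8$ of the $44$ elements of
$\Gamma(x)$, so there are at most five such vertices. Consequently
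\[
\sum_{y\in Y}\pp{u_o}{u_y}\ge\frac{212}4-5=48.
\]
On the other hand, \eqref{eq:rho} gives $\sum_{y\in Y}u_y=-\pi z$. Since
$[z,z]\le\norm m^2$ and $[z,t_x]=1-e$, formula~\eqref{eq:projection} gives
\[
\pp{\pi z}{\pi z}\le3\norm m^2+\tfrac94(e-1)^2<603.
\]
By Cauchy--Schwarz the same sum is less than $\frac12\sqrt{603}<13$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:small-deficiency}
Some vertex has deficiency at most $1$.
\end{lemma}
\begin{proof}
Suppose $\delta_x\ge2$ for all $x$. By \eqref{eq:z} and
\eqref{eq:estimates},
\[
2n\le\sum_x\delta_x\le\Bigl(\frac6{91}+\frac3{19}\Bigr)ne
=\frac{387}{1729}\,ne.
\]
This forces $e=9$, $n=257$, and $514\le\sum_x\delta_x\le517$. By
\eqref{eq:z}, $\norm m^2\ge514-\frac{27\cdot257}{19}>148$. The total excess of
the deficiencies over $2$ is at most $3$, so convexity gives
\[
\ip{Sm}m=\sum_x\Bigl(\delta_x-\frac{27}{19}\Bigr)^2
\le256\Bigl(\frac{11}{19}\Bigr)^2+\Bigl(\frac{68}{19}\Bigr)^2<99.
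\]
But $\ip{Sm}m\ge4\norm m^2>592$ by \eqref{eq:estimates}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose there is a configuration with $n\ge257$. We may take it to be
maximal. By Lemma~\ref{lem:one} no vertex has deficiency $1$, so
Lemma~\ref{lem:small-deficiency} provides a full vertex $x$. By
\eqref{eq:sigma}, the deficiencies of its $45$ neighbours sum to
$9e\le81<2\cdot45$. One of them is therefore full. Theorem~\ref{thm:edge}
gives $n\le250$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:krein}]
After rescaling, $n$ such vectors have Gram matrix $3I-A+\frac16J$, where
adjacency corresponds to the inner product $-5/19$. The entries of this matrix
have nonnegative sum, so some vertex $o$ has degree at most $3+n/6$. Project
the non-neighbours of $o$ onto the hyperplane orthogonal to its vector, and
normalize. An inner product $\alpha$ becomes $(361\alpha-1)/360$, so $1/19$
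and $-5/19$ become $1/20$ and $-4/15$. Theorem~\ref{thm:main} gives
$n-1-(3+n/6)\le256$, that is, $n\le312$.
\end{proof}

\section{Conclusion}

The obstruction to an $\SRG(266,45,0,9)$ persists when up to nine points are
missing, with no assumption on degrees or triangles. The reason is that the
required lattice is already determined by one edge. Apart from the cited
results, the proof consists of the hand calculations above. Unlike the proof
in \cite{Akiyama}, it has not been formalized.

We have not determined $N_{1/20,-4/15}(56)$, and we do not claim that $256$ is
attained. Section~\ref{sec:cocliques} can restore fifteen points, but
Section~\ref{sec:full} stops at nine: for $e=10$, equation~\eqref{eq:sigma}
allows every neighbour of a full vertex to have deficiency $2$. An
$\SRG(210,33,0,6)$ would also give a configuration, so a bound below $210$
would exclude that graph. The present argument does not reach that far.

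\end{document}
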